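# Uniform asymptotics for the real solutions of the sinh-Gordon Painlevé III equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the real solutions of $u_{xx}+u_x/x=\sinh u$ on $(0,\infty)$. Miyahara and Yattselev described the passage from smooth to singular solutions by separate formulae, whose regions of validity leave gaps. We prove one formula that holds for every real solution and every $x$, singularities included, with error $O(1/x)$ and an absolute constant. It rests on an explicit quantization rule that locates all large singularities uniformly in the monodromy data. As consequences, the logarithmic cascade, elliptic and trigonometric formulae extend to overlapping regions, with smaller errors.

*Keywords:* Painlevé III equation; sinh-Gordon equation; transition asymptotics; Mathieu equation; movable singularities

## 1 Introduction and Main Results

The subject of this paper is the equation

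$$u_{xx}+\frac1xu_x=\sinh u,\qquad x>0. \tag{1.1}$$

As in [IMY], a solution is *real* if it is real up to the multiples of $2\pi i$ acquired in passing its movable singularities, and these multiples are discarded. Near a singularity $\hat x$ one has $u=\sigma\ln\big(4/(x-\hat x)^2\big)+o(1)$. We call $\sigma=\pm1$ the *sign* of the singularity.

Real solutions are parametrized by $p\in\overline{\mathbb C}$, $|p|>1$, and a Stokes parameter $s$. Here $s=-2\operatorname{Im}p$ if $p$ is finite, and $s\in\mathbb R$ is free if $p=\infty$. Put $\kappa=\frac1{2\pi}\ln(|p|^2-1)$. For fixed data, Its, Miyahara and Yattselev [IMY, Theorem 2.1] proved that, as $x\to\infty$, $u\to0$ exponentially if $p=\infty$, and otherwise

$$\tanh\frac u2=-\sin(x-\kappa\ln x+\phi)+O(x^{-1}),\qquad \phi=\arg\big(p\,\Gamma(\tfrac12+i\kappa)\big)-\kappa\ln4. \tag{1.2}$$

Miyahara and Yattselev [MY] let $p$ grow with $x$, following work on the sine-kernel determinant [BDIK] and on Painlevé II [Bo]. They found four regimes:

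- exponential behavior for $\pi\kappa>x$;
- logarithmic cascades for $x-\pi\kappa\approx n\ln x$ with $n$ fixed;
- elliptic behavior, away from the singularities, for $Cx^{1/3}\le\pi\kappa\le x-C(x^2\ln x)^{1/3}$;
- trigonometric behavior for $0\le\pi\kappa\le cx^{1/3}$.

They point out that the elliptic region overlaps with neither of its neighbors. Outside the trigonometric region they also need $|s|$ to be small compared with $|p|$. We remove all these restrictions.

Throughout, $C$, $c$ and the constants in $O(\cdot)$ and $\asymp$ are absolute. Elliptic integrals and functions are written with the parameter $m=k^2$. For real $m$ set $\rho(m)=(1+|m|)^{1/2}$ and

$$\mathsf K(m)=\begin{cases}K(m),&m<1,\\ m^{-1/2}K(1/m),&m>1,\end{cases}\qquad \varkappa(m)=\begin{cases}E(m)-(1-m)K(m),&m<1,\\ m^{1/2}E(1/m),&m\ge1.\end{cases}$$

The equations

$$\pi a=X\varkappa(M),\qquad \pi b=X\varkappa(1-M) \tag{1.3}$$

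have a unique solution $X=X(a,b)>0$, $M=M(a,b)\in\mathbb R$ whenever $\max\{a,b\}>0$; see Appendix A. We also need two Stirling remainders,

$$\delta(a)=\arg\Gamma(\tfrac12+ia)-a\ln|a|+a,\qquad \gamma(b)=\ln\frac{\sqrt{2\pi}\,b^be^{-b}}{\Gamma(\frac12+b)},\quad b\ge0.$$

The argument is continuous with $\delta(0)=0$. Thus $\delta(a)=O(1/(1+|a|))$ and $\gamma(b)=O(1/(1+b))$.

If $p$ is finite, let $\mu$ run over $\frac12-\frac1\pi\arg p+\mathbb Z$. If $p=\infty$, let it run over $-\frac12,-\frac32,\dots$. Define

$$\begin{aligned}
\mu\ge0:&\quad a_\mu=\kappa,&& \xi_\mu=X(a_\mu,\mu)-\delta(\kappa)+\gamma(\mu),&&\sigma_\mu=-\sin(\pi\mu+\arg p),\\
\mu<0:&\quad a_\mu=\tfrac1\pi\ln|s|,&& \xi_\mu=X(a_\mu,\mu)-\gamma(-\mu),&&\sigma_\mu=\operatorname{sgn}s.
\end{aligned} \tag{1.4}$$

We call $\mu$ a *label* if $\max\{a_\mu,\mu\}>0$. For a label we write $M_\mu=M(a_\mu,\mu)$ and $\rho_\mu=\rho(M_\mu)$.

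> **Theorem 1.1.** There are absolute constants $x_0$ and $C$ such that the following holds for every real solution. Let $\mu$ be a label with $\xi_\mu\ge x_0$. Then $u$ has a singularity $x_\mu$ of sign $\sigma_\mu$ with
> $$|x_\mu-\xi_\mu|\le\frac{C}{\xi_\mu\rho_\mu}.$$
> Unless $p=\infty$ and $\mu=-\frac12$, the number $\mu+1$ is also a label, $\xi_{\mu+1}>\xi_\mu$, and $x_\mu<x_{\mu+1}$ are consecutive singularities. Every singularity larger than $x_0+1$ is one of the $x_\mu$.

*Remark.* Negative labels give a train of singularities of one sign, which ends near $\ln|s|$. Non-negative labels give singularities of alternating sign, which for large $|p|$ begin near $\pi\kappa$. When $|s|\asymp|p|$ the two trains meet.

We now join the points $\xi_\mu\ge x_0$ by elliptic functions. Let $m_\mu$ solve $2\mathsf K(m_\mu)=\xi_{\mu+1}-\xi_\mu$, with $m_\mu<1$ if $\sigma_{\mu+1}=-\sigma_\mu$ and $m_\mu>1$ otherwise. Put

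$$T(x)=\sigma_\mu\,\frac{\operatorname{cn}(x-\xi_\mu\,|\,m_\mu)}{1+\operatorname{sn}(x-\xi_\mu\,|\,m_\mu)},\qquad \xi_\mu\le x\le\xi_{\mu+1}.$$

To the left of the first point put $T=\sigma_\mu e^{x-\xi_\mu}$. To the right of the last point, which exists only if $p=\infty$, put $T=\sigma_\mu e^{\xi_\mu-x}$. If there are no such points, put $T=0$.

> **Theorem 1.2.** There is an absolute constant $C$ such that, for every real solution and every $x>0$,
> $$\Big|\tanh\frac{u(x)}4-T(x)\Big|\le\frac Cx.$$

*Remark.* This is an absolute error bound for the leading term. Where $u$ is exponentially small, [MY, Theorem 1.1] is more precise. Before the first alternating singularity, [MY, Theorem 1.3] gives higher-order terms, which we do not treat.

The next two theorems express the result in the terms used in [MY].

> **Theorem 1.3.** Let $p$ be finite and $x>\max\{0,\pi\kappa\}$. Define $m<1$ by $\varkappa(m)=\pi\kappa/x$, and put $k'=\sqrt{1-m}$, $\mathsf K=\mathsf K(m)$, $\mathsf K'=\mathsf K(1-m)$, with $\kappa\mathsf K'=0$ if $\kappa=0$. Then
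> $$\tanh\frac u2=-k'\operatorname{sd}\Big(x-2\kappa\mathsf K'+\frac{2\mathsf K}\pi\big(\arg p+\delta(\kappa)\big)\,\Big|\,m\Big)+O\Big(\frac1x+\frac1{xk'^2}\Big).$$
> For $|\kappa|\le\sqrt x$, formula (1.2) holds with error $O\big((1+\kappa^2)/x\big)$.

*Remark.* In [MY, Theorem 1.4] the error is of order $1/(xd^2\mathsf K^2k^3k'^6)$, where $d$ is the normalized distance to the singularities. Here no points are excluded, and the error tends to zero as soon as $x\to\infty$ and $(x-\pi\kappa)/\ln x\to\infty$. In [MY, Theorem 1.5] the error in (1.2) is $O((1+\kappa)^3/x)$.

> **Theorem 1.4.** Let $\mu\ge0$ be a label with $\xi_\mu\ge x_0$, and put
> $$t_\mu(x)=\frac{e^{x-\pi\kappa}\,\Gamma(\frac12+\mu)}{\sqrt{2\pi}\,(4x)^\mu}.$$
> If $\xi_\mu\le x\le\xi_{\mu+1}$ and $(1+\mu)^2\le x$, then
> $$\tanh\frac u4=\sigma_\mu\Big(\frac1{t_\mu(x)}-t_{\mu+1}(x)\Big)+O\Big(\frac{(1+\mu)^2}x\Big).$$

*Remark.* For $\mu=n-\frac12$ this is the cascade formula of [MY, Theorem 1.2], where $n$ is fixed. In this range the error in Theorem 1.3 is $O(1/\mu)$. Hence the cascade and elliptic formulae are both accurate for $1\ll\mu\ll\sqrt x$.

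The proof uses no steepest descent analysis. At a singularity the Lax pair reduces to the Mathieu equation. This link is due to Novokshenov [No]; see also [GMS, BGG], and [Ma] for the same strategy for Painlevé I. Gamma factors at coalescing turning points are classical and are usually obtained from parabolic cylinder functions [Ol2, WK]. We obtain them from the maximum modulus principle in the spectral parameter. A similar cancellation of zeros against the poles of $\Gamma$ is used for a discrete Mathieu operator in [KO]. Between singularities we compare $u$ with blow-up solutions, in the manner of Keller and Osserman.

## 2 Proof of Theorem 1.1

### 2.1 Singular Data

Let $\hat x$ be a singularity of sign $\sigma$. By the Painlevé property, a branch $g$ of $\pm e^{-\sigma u/2}$ is holomorphic at $\hat x$, with $g(\hat x)=0$ and $g_x(\hat x)=\frac12$. It solves $gg_{xx}=g_x^2-gg_x/x-(1-g^4)/4$, so $g_{xx}(\hat x)=1/(2\hat x)$. Hence the first equation of

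$$g_x=\frac12+\frac gx-g^2w,\qquad w_x=g\Big(w^2-\frac14\Big)-\frac{2w}x \tag{2.1}$$

defines a function $w$ holomorphic at $\hat x$, and the second follows by substitution. Put

$$m=w(\hat x)+\frac12=\lim_{x\to\hat x}\Big[\cosh^2\frac u2-\Big(\frac{u_x}2+\frac\sigma x\Big)^2\Big]. \tag{2.2}$$

Conversely, solving (2.1) shows that every triple $(\hat x,\sigma,m)$ belongs to exactly one real solution, which depends continuously on $m$.

**Lemma 2.1.** *If $\hat x\ge1$, there is no other singularity within distance $c/\rho(m)$ of $\hat x$.*

*Proof.* Substitute $g=\hat g/\rho$, $w=\rho^2\hat w$ and $x=\hat x+t/\rho$ in (2.1). The new system has bounded coefficients and bounded initial data. Its solution therefore stays bounded, with $\hat g_t\ge\frac14$, for $|t|\le c$. ∎

### 2.2 Mathieu Equation

Let $h=x/2$ and $m\in\mathbb C$. Consider

$$y''=h^2q\,y,\qquad q(\tau)=\cosh^2\tau-m. \tag{2.3}$$

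Let $F$ be the solution with $F\sim e^{-\tau/2}\exp(-he^\tau/2)$ as $\operatorname{Re}\tau\to+\infty$, $|\operatorname{Im}\tau|\le\pi/2$. It is entire in $\tau$ and $m$. Define

$$\mathcal B=-\tfrac2h(FF')(0),\qquad \mathcal A=-\tfrac2h(FF')\big(-\tfrac{i\pi}2\big),\qquad \mathcal A^*=-\tfrac2h(FF')\big(\tfrac{i\pi}2\big),$$

so that $\mathcal A^*(m)=\overline{\mathcal A(\bar m)}$. Let $\Delta$ be the trace of the monodromy of (2.3) over the period $i\pi$. The functions $j_\pm(\tau)=e^{\mp i\pi/4}F(\tau\mp i\pi/2)$ satisfy

$$j_\pm''=-h^2(\sinh^2\tau+m)j_\pm,\qquad j_\pm\sim e^{-\tau/2}\exp(\pm ihe^\tau/2)\quad(\tau\to+\infty). \tag{2.4}$$

**Lemma 2.2.** *We have*

$$j_+(-\tau)=\mathcal Aj_-(\tau)-i\mathcal Bj_+(\tau),\qquad \mathcal A\mathcal A^*=1+\mathcal B^2,\qquad \Delta\mathcal B=\mathcal A+\mathcal A^*. \tag{2.5}$$

*As functions of $m$, $\mathcal B$ vanishes only in $(1,\infty)$, $\Delta$ only in $(-\infty,1)$, and $\mathcal A$ only in $\operatorname{Im}m<0$.*

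*Proof.* Write $W(f,g)=fg'-f'g$. Then

$$W(j_-,j_+)=ih,\qquad W(j_+,j_+(-\cdot))=-ih\mathcal A,\qquad W(j_-,j_+(-\cdot))=W(F,F(-\cdot))=h\mathcal B.$$

This gives the first identity. By conjugation, $j_-(-\tau)=\mathcal A^*j_+(\tau)+i\mathcal Bj_-(\tau)$, and the Wronskian of these two relations gives the second. For the third, take the Wronskian of $F(\tau+i\pi)+F(\tau-i\pi)=\Delta F(\tau)$ with $F(-\tau)$. Evaluate the two terms on the left at $\tau=\mp i\pi/2$.

If $\mathcal B=0$, then $h^2m$ is an eigenvalue of $-\partial_\tau^2+h^2\cosh^2\tau$ on $\mathbb R$, so $m>1$. If $\Delta=0$, then $h^2m$ is an eigenvalue of $\partial_t^2+h^2\cos^2t$ on $[0,\pi]$ with Floquet multiplier $i$, so $m<1$. Finally, if $\operatorname{Im}m\ge0$, then (2.4) gives

$$\operatorname{Im}(\overline{j_+}j_+')(0)=\tfrac h2+h^2\operatorname{Im}m\int_0^\infty|j_+|^2d\tau>0.$$

Hence $\mathcal A=2j_+(0)j_+'(0)/(ih)\ne0$. ∎

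### 2.3 Direct Monodromy Problem at a Singularity

We recall the monodromy data from [IMY, §3.1–3.2] and [MY, §2.1]. With their spectral variable written as $4e^\tau/x$, the linear system is

$$\Psi'=\frac x4\big(ie^\tau\sigma_3+u_x\sigma_1+ie^{-\tau}e^{u\sigma_1}\sigma_3\big)\Psi,$$

where $\sigma_1,\sigma_3$ are Pauli matrices. Its canonical solutions satisfy $\Psi^{(\infty)}\sim e^{ihe^\tau\sigma_3/2}$ as $\tau\to+\infty$ and $\Psi^{(0)}\sim e^{u\sigma_1/2}e^{-ihe^{-\tau}\sigma_3/2}$ as $\tau\to-\infty$. Moreover,

$$\Psi^{(\infty)}=\Psi^{(0)}\begin{pmatrix}A&B\\B&\bar A\end{pmatrix},\qquad A-\bar A=isB,\qquad p=\bar A/B.$$

Up to a common sign of $A$ and $B$, the triple $(A,s,B)$ does not depend on $x$, and it determines the real solution. The solution $-u$ has the triple $(A,-s,-B)$.

**Proposition 2.3.** *The solution with singular data $(\hat x,\sigma,m)$ has*

$$p=-i\sigma\bar{\mathcal A}/\mathcal B,\qquad s=\sigma\Delta, \tag{2.6}$$

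*where $\mathcal A,\mathcal B,\Delta$ are evaluated at $(\hat x,m)$.*

*Proof.* By the symmetry $u\mapsto-u$ we may take $\sigma=1$. We let $x\downarrow\hat x$.

For a column $(\psi_1,\psi_2)^{\mathsf T}$ of $\Psi$, put $c_\pm=e^\tau+e^{\pm u-\tau}$ and $y_\pm=\psi_1\pm\psi_2$. Then $y_\pm'=\frac x4(\pm u_xy_\pm+ic_\pm y_\mp)$. With $\vartheta_\pm=\tanh(\tau\mp u/2)$, the functions $Y_\pm=y_\pm/\sqrt{c_\pm}$ therefore satisfy

$$Y_\pm''=\Big[\Big(\frac{xu_x}4\mp\frac{\vartheta_\pm}2\Big)^2-\frac{1-\vartheta_\pm^2}2-h^2\Big(\sinh^2\tau+\cosh^2\frac u2\Big)\Big]Y_\pm.$$

We use $Y_-$ on $\tau\ge0$ and $Y_+$ on $\tau\le0$. There $\mp\vartheta_\pm=1+O(e^{-u})$, and $u_xe^{-u}\to0$. By (2.2), the bracket equals $-h^2(\sinh^2\tau+m)+o(1)$ uniformly on the respective half-line.

Since $j_\pm=O(e^{-\tau/2})$, the Volterra equations for the solutions normalized at infinity pass to the limit. For the first column of $\Psi^{(\infty)}$, $Y_-$ tends to $j_+(\tau)$. For the two columns of $\Psi^{(0)}$, $Y_+$ tends to $j_-(-\tau)$ and $j_+(-\tau)$. First derivatives converge as well.

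At $\tau=0$ we have $Y_\pm'\mp dY_\pm=ifY_\mp$, where $d=\frac14xu_x+\frac12\tanh\frac u2$ and $f=h\cosh\frac u2$. Thus

$$Y_+=\frac{dY_-+Y_-'}{if},\qquad Y_+'=\frac{dY_-'+(d^2-f^2)Y_-}{if}.$$

Here $f\to\infty$, $d/f\to-1$, and $d^2-f^2$ stays bounded by (2.2). In the limit, $(Y_+,Y_+')=i(Y_-,Y_-')$ at $\tau=0$.

The first column of the connection relation now reads $ij_+(\tau)=Aj_-(-\tau)+Bj_+(-\tau)$. Comparison with (2.5) gives $A=i\mathcal A$ and $B=\mathcal B$. If $\mathcal B\ne0$, then $s=2\operatorname{Re}\mathcal A/\mathcal B=\Delta$. The zeros of $\mathcal B$ are isolated and $s$ is continuous in $m$, so $s=\Delta$ always. ∎

### 2.4 Liouville–Green Estimates

For complex $m$ keep $\rho=(1+|m|)^{1/2}$, and define, with principal roots,

$$I(m)=\int_0^\infty\Big(\cosh\tau-\sqrt{\cosh^2\tau-m}\Big)d\tau,\qquad J(m)=\int_0^{\pi/2}\sqrt{m-\cos^2t}\,dt.$$

These are holomorphic off $[1,\infty)$ and off $(-\infty,1]$, respectively.

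**Lemma 2.4.** *Fix $\eta>0$. For large $x$, the following hold up to factors $1+O(1/(x\rho))$, with constants depending only on $\eta$.*

1. *$\mathcal B=e^{-xI(m)}$ if $\operatorname{dist}(m,[1,\infty))\ge\eta\rho^2$.*
2. *$\mathcal A=e^{ixI(1-m)}$ if $\operatorname{Im}m\ge0$ and $|m|\ge\eta$, with boundary values taken from $\operatorname{Im}m>0$. The same holds in a fixed disk centered at $m=1$.*
3. *$\Delta=e^{xJ(m)}$ if $\operatorname{dist}(m,(-\infty,1])\ge\eta\rho^2$.*

*In addition, $J(m)=I(m)\pm iI(1-m)$ for $\pm\operatorname{Im}m>0$.*

*Proof.* We use the following theorem [Ol1, Chapter 6, Theorem 11.1]. Let $\theta'=\sqrt q$, and take a piecewise smooth path on which $q\neq0$ and $\operatorname{Re}\theta$ is non-increasing. Then $y''=h^2qy$ has a solution $(4q)^{-1/4}e^{-h\theta}(1+\epsilon)$ such that $|\epsilon|$ and $|\epsilon'|/(h|q|^{1/2})$ are at most $e^{\mathcal V/h}-1$. Here $\mathcal V$ is the integral of $|q^{-1/4}(q^{-1/4})''|$ along the path from its initial point.

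Our paths start at $\operatorname{Re}\tau=+\infty$, where we normalize $\theta-e^\tau/2\to0$. The solution is then $F$. On each path $|q|\ge c_\eta(\rho^2+e^{2\operatorname{Re}\tau})$, so $\mathcal V=O(1/\rho)$ and

$$-\tfrac2hFF'=e^{-x\theta}\big(1+O(1/(x\rho))\big).$$

For (1), use the real half-line. There $\operatorname{Re}\sqrt q>0$, and $\theta(0)=I(m)$.

If $\operatorname{Im}m>0$, then $\operatorname{Im}q<0$ in the half-strip $\operatorname{Re}\tau\ge0$, $-\pi/2\le\operatorname{Im}\tau\le0$, so $\theta$ is single-valued there. Integration along its lower edge gives $\theta(-i\pi/2)=-iI(1-m)$. Integration along its other two edges gives $\theta(-i\pi/2)=I(m)-J(m)$. This and conjugation prove the last claim.

For (2) we use three paths ending at $-i\pi/2$.

- If $\operatorname{Re}m\ge0$, follow the lower edge $\tau=t-i\pi/2$. There $\operatorname{Re}\sqrt q=\operatorname{Im}\sqrt{\sinh^2t+m}\ge0$.
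- If $\operatorname{Re}m\le0$, follow the real half-line and then $\tau=-it$, $0\le t\le\pi/2$. On this segment $\frac d{dt}\operatorname{Re}\theta=\operatorname{Im}\sqrt{\cos^2t-m}\le0$.
- If $m$ is near $1$, follow the real axis down to $\tau=1$, and then the segment $\tau=t-\frac{i\pi}2(1-t)$, with $t$ going from $1$ to $0$. For $m=1$ we have $\operatorname{Re}\theta=\cosh t\,\sin(\pi t/2)$, whose derivative is positive on $[0,1]$. This persists for complex $m$ near $1$, and the formula for $\theta(-i\pi/2)$ extends by analyticity.

For (3), put $\tau=it$. The equation becomes $y_{tt}=h^2(m-\cos^2t)y$, and $\operatorname{Re}\sqrt{m-\cos^2t}\ge c_\eta\rho$. Apply the theorem on $[0,\pi]$ in both directions. Since the coefficient is periodic, the trace of the monodromy is $e^{xJ}(1+O(1/(x\rho)))+O(|e^{-xJ}|)$, and the last term is negligible. ∎

### 2.5 Coalescing Turning Points

Lemma 2.4 does not give $\mathcal A$ near $m=0$, or $\mathcal B$ and $\Delta$ near $m=1$. One lemma covers both neighborhoods.

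**Lemma 2.5.** *Let $R$ be large, and let $P,Q$ be holomorphic on $|N|\le R$ with $PQ=2\cos\pi N$. Suppose that $P\ne0$ at the positive half-integers and $Q\ne0$ at the negative ones. Suppose also that $P(N)$ and $Q(-N)$ both equal $N^{-N}e^N(1+O(1/R))$ for $|N|=R$, $\operatorname{Re}N\ge0$. Then, throughout the disk,*

$$P=\frac{\sqrt{2\pi}}{\Gamma(\frac12+N)}\big(1+O(1/R)\big),\qquad Q=\frac{\sqrt{2\pi}}{\Gamma(\frac12-N)}\big(1+O(1/R)\big).$$

*Proof.* The function $P$ vanishes at the negative half-integers and $Q$ at the positive ones. So $H=P\,\Gamma(\frac12+N)/\sqrt{2\pi}$ and $\tilde H=Q\,\Gamma(\frac12-N)/\sqrt{2\pi}$ are holomorphic. By the reflection formula, $H\tilde H=1$. Stirling's formula gives $H=1+O(1/R)$ on the right half of the circle and $\tilde H=1+O(1/R)$ on the left half. Apply the maximum modulus principle to $H-1$. ∎

For real $m$ and large $x$, let $\Phi(x,m)$ be the continuous argument of $\mathcal A$ with $\Phi(x,1)=O(1/x)$.

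**Proposition 2.6.** *Let $x\ge x_*$, an absolute constant. Let $m\in\mathbb R$ and $\mu=\Phi(x,m)/\pi$.*

1. *If $\mu\ge0$, then $\mathcal B>0$. With $a=-\frac1\pi\ln\mathcal B$, we have $x=X(a,\mu)-\delta(a)+\gamma(\mu)+O(1/(x\rho))$.*
2. *If $\mu<0$, then $\Delta>0$. With $a=\frac1\pi\ln\Delta$, we have $x=X(a,\mu)-\gamma(-\mu)+O(1/(x\rho))$.*

*In both cases $\pi a=x\varkappa(m)+O(1)$, $\pi\mu=x\varkappa(1-m)+O(1)$ and $\rho(M(a,\mu))\asymp\rho(m)$.*

*Proof.* Let $\varphi$ be the function from (A.3), and put $\Xi(N)=x\varphi(N/x)-N\ln x$. Fix a small $r>0$. If $|N|\le rx$ and $z$ is the small solution of $xI(z)=\pi N$, then (A.3) gives

$$xI(1-z)=\Xi(N)+N\log N-N. \tag{2.7}$$

*Case 1: $m$ near $1$.* By Lemma 2.4(2) and its conjugate, in a fixed disk around $1$ we have

$$N:=\frac1{2\pi i}\log\frac{\mathcal A}{\mathcal A^*}=\frac x\pi I(1-m)+O(1/x),\qquad S:=(\mathcal A\mathcal A^*)^{1/2}=1+O(1/x).$$

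For real $m$, $N=\mu$. Since $I(0)=0$ and $I'(0)\neq0$, $N$ is a conformal coordinate. It maps a neighborhood of $1$ of fixed size onto $|N|\le rx$. Define $\tilde m$ by $xI(1-\tilde m)=\pi N$. Then $\tilde m=m+O(x^{-2})$.

Put $P=e^{\Xi(N)}\mathcal B$ and $Q=e^{-\Xi(N)}\Delta/S$. By (2.5), $PQ=2\cos\pi N$. Positive half-integers $N$ correspond to real $m<1$, and negative ones to real $m>1$. So the non-vanishing hypotheses of Lemma 2.5 follow from Lemma 2.2.

On $|N|=rx$ we use Lemma 2.4(1) when $\operatorname{Re}N\ge0$ and Lemma 2.4(3) when $\operatorname{Re}N\le0$. Replacing $m$ by $\tilde m$ in the exponents costs $O(1/x)$. By (2.7) and the relation between $I$ and $J$,

$$xI(\tilde m)=\Xi(N)+N\log N-N,\qquad xJ(\tilde m)=\Xi(N)+N\log(-N)-N.$$

These are the boundary hypotheses of Lemma 2.5. For real $m$, that lemma gives the stated positivity and

$$\pi a=x\varkappa(\tilde m)\mp\gamma(|\mu|)+O(1/x),$$

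with the upper sign for $\mu\ge0$ and the lower sign for $\mu<0$.

Now $X(x\varkappa(\tilde m)/\pi,\mu)=x$ exactly. On the segment from this point to $(a,\mu)$, (A.1) gives $\partial_aX=\pi+O(|\mu|/x)$. Since $\mu\gamma(|\mu|)$ is bounded, $X(a,\mu)=x\mp\gamma(|\mu|)+O(1/x)$. Finally, $\delta(a)=O(1/x)$.

*Case 2: $m$ near $0$.* By Lemma 2.4(1), $a=-\frac1\pi\log\mathcal B=\frac x\pi I(m)+O(1/x)$ is a conformal coordinate with range $|a|\le rx$. It is real for real $m$ and preserves the upper half-plane. Define $\tilde m$ by $xI(\tilde m)=\pi a$, so that $\tilde m=m+O(x^{-2})$. Put

$$N=-ia,\qquad P=e^{\pi a/2-i\Xi(a)}\mathcal A,\qquad Q=e^{\pi a/2+i\Xi(a)}\mathcal A^*.$$

By (2.5), $PQ=2\cosh\pi a=2\cos\pi N$. The half-disk $\operatorname{Re}N\ge0$ corresponds to $\operatorname{Im}m\ge0$, where $P\ne0$. On its boundary arc we use Lemma 2.4(2), together with

$$ixI(1-\tilde m)=i\Xi(a)-\tfrac{\pi a}2-N\log N+N,$$

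which follows from (2.7). The hypotheses on $Q$ follow from $Q(-N)=\overline{P(\bar N)}$. For real $m$, Lemma 2.5 gives

$$\Phi\equiv\Xi(a)+\arg\Gamma(\tfrac12+ia)+O(1/x)=x\varkappa(1-\tilde m)+\delta(a)+O(1/x)\pmod{2\pi}.$$

*Case 3: $|m|\ge\eta$ and $|1-m|\ge\eta$.* Here $\eta$ is so small that the three cases overlap. Lemma 2.4 gives $\Phi\equiv x\varkappa(1-m)+O(1/(x\rho))\pmod{2\pi}$.

The approximations of $\Phi$ in the three cases are continuous and agree up to $o(1)$ on the overlaps. The normalization at $m=1$ therefore turns both congruences into equalities.

In Case 2 we then have $\mu\asymp x$, so $\gamma(\mu)=O(1/x)$. Also $X(a,x\varkappa(1-\tilde m)/\pi)=x$, and $\partial_bX=\pi+O(|a|/x)$ on the relevant segment. Hence $X(a,\mu)=x+\delta(a)+O(1/x)$.

In Case 3, $\mu$ has the sign of $1-m$. Lemma 2.4(1) or (3) gives the positivity and $\pi a=x\varkappa(m)+O(1/(x\rho))$. The derivatives of $X$ are bounded here, so $X(a,\mu)=x+O(1/(x\rho))$. Since $|a|,|\mu|\ge cx\rho$, the terms $\delta$ and $\gamma$ are of the size of the error.

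The last assertions of the proposition follow from the formulae above and (A.2). ∎

### 2.6 Asymptotic Analysis

**Every large singularity has a label.** Let $(\hat x,\sigma,m)$ be singular data of $u$ with $\hat x\ge x_*$, and put $\mu=\Phi(\hat x,m)/\pi$. We use (2.5), (2.6) and Proposition 2.6.

If $p$ is finite, then $\arg p\equiv\frac\pi2-\pi\mu\pmod\pi$. If $p=\infty$, then $\mathcal B=0$, so $\mu<0$ and $\cos\pi\mu=0$. If $\mu\ge0$, then $|p|^2=1+\mathcal B^{-2}$ and $\arg p\equiv-\frac{\sigma\pi}2-\pi\mu\pmod{2\pi}$. If $\mu<0$, then $|s|=\Delta$ and $\sigma=\operatorname{sgn}s$. In all cases $\mu$ is a label, $a=a_\mu$, $\sigma=\sigma_\mu$, and

$$\hat x=\xi_\mu+O\big(1/(\xi_\mu\rho_\mu)\big),\qquad\rho(m)\asymp\rho_\mu.$$

By Lemma 2.1, distinct large singularities have distinct labels.

**Every label with large $\xi_\mu$ occurs.** Take $C_1>1+\sup|\delta|+\sup|\gamma|$. Consider the rectangle $|x-X(a_\mu,\mu)|\le C_1$, $|m|\le m_1$. For large $m_1$, the function $\Phi-\pi\mu$ has opposite signs on the sides $m=\pm m_1$. Its zero set therefore contains a connected set joining the other two sides.

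On this set the function $a(x,m)$ of Proposition 2.6 is continuous. At one end $X(a,\mu)<X(a_\mu,\mu)$, and at the other $X(a,\mu)>X(a_\mu,\mu)$. Since $X$ increases in $a$, there is a point $(\hat x,m)$ with $\Phi=\pi\mu$ and $a=a_\mu$.

Let $(p',s')$ be the parameters of the solution with singular data $(\hat x,\sigma_\mu,m)$. We check with (2.5) and (2.6) that this solution is $u$.

- If $\mu\ge0$, then $p'$ and $p$ have the same modulus and argument.
- If $\mu<0$ and $p=\infty$, then $s'=s$ and $\Delta\mathcal B=2|\mathcal A|\cos\pi\mu=0$. So $p'=\infty$.
- If $\mu<0$ and $p$ is finite, then $s'=s\ne0$. Hence $\cos\pi\mu\ne0$, and $p'$ is finite. It is a real multiple of $p$ with the same non-zero imaginary part, so $p'=p$.

**Ordering.** Let $\xi_\mu$ be large, and exclude the case $p=\infty$, $\mu=-\frac12$. We claim that $\mu+1$ is a label, that $\rho_{\mu+1}\asymp\rho_\mu$, and that

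$$\xi_{\mu+1}-\xi_\mu\ge\frac c{\rho_\mu},\qquad\text{and}\qquad \xi_{\mu+1}-\xi_\mu\ge\frac{c\ln(1+\rho_\mu)}{\rho_\mu}\quad\text{if }M_\mu\le0. \tag{2.8}$$

Suppose first that $\mu\notin[-1,0)$. By (A.1), the difference equals $\int_\mu^{\mu+1}2\mathsf K(M(a_\mu,b))\,db$ plus two bounded $\gamma$-terms. By (A.2), $M$ varies little on this segment. If $M_\mu$ lies in a sufficiently small fixed neighborhood of $1$, then $\mathsf K$ is large and the integral dominates. Otherwise $|\mu|\ge c\xi_\mu\rho_\mu$, and the $\gamma$-terms are $O(1/(\xi_\mu\rho_\mu))$. The lower bounds for $\mathsf K$ in Appendix A then give (2.8).

Now let $\mu\in[-1,0)$. Then $|s|$ is large, and $|s|\le2|p|$ gives $\pi\kappa\ge\ln|s|-1$. By (A.4), $X(a,b)=\pi a+b\ln(\pi a)+O(1)$ for large $a$ and $|b|\le1$. Hence $\xi_{\mu+1}-\xi_\mu\ge\ln\ln|s|-O(1)$, which proves the claim.

For large $\xi_\mu$, the gaps (2.8) exceed the errors in the positions. So the singularities are ordered as their labels are. Taking $x_0$ large proves Theorem 1.1. ∎

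## 3 Proof of Theorem 1.2

### 3.1 Comparison with the Autonomous Equation

Given $\alpha<\beta$ and signs $\sigma_\alpha,\sigma_\beta$, let $2\mathsf K(m)=\beta-\alpha$, with $m<1$ if the signs differ and $m>1$ if they agree. Define the *profile* $U$ on $(\alpha,\beta)$ by

$$\tanh\frac U2=\sigma_\alpha\operatorname{cn}(x-\alpha\,|\,m),\qquad\text{that is,}\qquad \tanh\frac U4=\sigma_\alpha\frac{\operatorname{cn}(x-\alpha\,|\,m)}{1+\operatorname{sn}(x-\alpha\,|\,m)}.$$

Then

$$U_{xx}=\sinh U,\qquad U_x^2=4\big(\cosh^2\tfrac U2-m\big). \tag{3.1}$$

Near $\alpha$ we have $U=\sigma_\alpha\ln(4/(x-\alpha)^2)+O_m((x-\alpha)^2)$, and similarly near $\beta$. For $\beta=\infty$ we take $m=1$, so that $\tanh(U/4)=\sigma_\alpha e^{\alpha-x}$. Write $m_-=\max\{0,-m\}$.

**Lemma 3.1.** *Let $\alpha\ge6$, and let $u$ solve (1.1) without singularities on $(\alpha,\beta)$. If $\limsup(u-U)\le0$ at both ends, then $u-U\le C/x$ on $(\alpha,\beta)$. The same holds with $U-u$ in place of $u-U$.*

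*Proof.* The difference $w=u-U$ satisfies

$$w_{xx}+\frac{w_x}x=\sinh(U+w)-\sinh U-\frac{U_x}x. \tag{3.2}$$

Let $\omega=3/x+2\alpha^{-1}\sqrt{m_-}\,(x-\alpha)(\beta-x)$, where the second term is absent if $m\ge0$. If $m<0$, then $\beta-\alpha<\pi$. Hence in all cases

$$\omega_{xx}+\omega_x/x\le3/x^3-2\sqrt{m_-}/\alpha.$$

Suppose that $w-\omega$ has a positive maximum. At that point the left side of (3.2) obeys the same upper bound.

For $w>0$ we have $\sinh(U+w)-\sinh U\ge(1-e^{-w})\cosh U$. By (3.1), $|U_x|\le2\cosh U+2\sqrt{m_-}$. So at the maximum the right side of (3.2) is at least

$$\big(1-e^{-3/x}-2/x\big)\cosh U-2\sqrt{m_-}/\alpha.$$

This is a contradiction, because $1-e^{-3/x}-2/x>3/x^3$ for $x\ge6$. Thus $w\le\omega$. Since $\sqrt{m_-}\,\mathsf K(m)^2$ is bounded for $m<0$, we have $\omega\le C/x$. The last claim follows on replacing $(u,U)$ by $(-u,-U)$. ∎

**Lemma 3.2.** *With the signs fixed,*

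$$\big|\partial_\alpha\tanh\tfrac U4\big|\le C\sqrt{1+m_-}\,e^{\alpha-x},\qquad \big|\partial_\beta\tanh\tfrac U4\big|\le C\sqrt{1+m_-}\,e^{x-\beta}.$$

*Proof.* By symmetry it is enough to treat $\partial_\alpha$ with $\sigma_\alpha=1$ and $\beta<\infty$; the case $\beta=\infty$ is explicit. The function $v=\partial_\alpha U$ solves $v_{xx}=v\cosh U$. It equals $2/(x-\alpha)+o(1)$ near $\alpha$ and tends to $0$ at $\beta$. By the maximum principle, $v\ge0$.

If $m<1$, compare $v$ with the positive solution $-U_x$. If $m>1$, compare it with $f=2\cosh(U/2)$, which satisfies $f_{xx}-f\cosh U=-mf<0$ by (3.1). Both functions equal $2/(x-\alpha)+o(1)$ near $\alpha$. In either case

$$0\le v\le2\sqrt{1+m_-}\cosh\tfrac U2,\qquad\text{so}\qquad\big|\partial_\alpha\tanh\tfrac U4\big|\le\sqrt{1+m_-}.$$

This suffices if $\beta-\alpha\le4$ or $x\le\alpha+1$. Otherwise $m$ lies in a fixed compact interval and $v(\alpha+1)\le C$. Since $v_{xx}\ge v$, the maximum principle gives $v\le Ce^{\alpha+1-x}$ on $(\alpha+1,\beta)$. ∎

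### 3.2 Asymptotic Analysis

We may assume $x_0\ge7$. For $t\in[0,1]$, let $T_t$ be built like $T$, but with the nodes $\xi_\mu+t(x_\mu-\xi_\mu)$. Thus $T_0=T$.

We first show that

$$\tanh\frac u4=T_1+O(1/x). \tag{3.3}$$

At a singularity of the same sign for $u$ and $U$, the difference $u-U$ tends to zero. So Lemma 3.1 gives (3.3) between consecutive nodes. It also gives (3.3) after the last node, since then $p=\infty$ and $u\to0$.

Let $\beta$ be the first node and put $\alpha=x_0+1$. Both sides of (3.3) are bounded, so we may assume $\alpha<x<\beta$ and $\beta>\alpha+4$. Let $U^\pm$ be the profiles on $(\alpha,\beta)$ with sign $\pm$ at $\alpha$ and the sign of $u$ at $\beta$. Lemma 3.1 gives

$$U^--C/x\le u\le U^++C/x.$$

Move the left endpoint to $-\infty$ and integrate the bound of Lemma 3.2. This gives $\tanh(U^\pm/4)=T_1+O(e^{\alpha-x})$, and (3.3) follows. If there are no nodes, use the same argument with $\beta=\infty$.

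Next we vary $t$. Consider the cell $(\alpha,\beta)$ of $T_t$ between the nodes with labels $\mu$ and $\mu+1$, and let $m$ be its parameter. Its length is comparable to $\xi_{\mu+1}-\xi_\mu$. We claim that $\sqrt{1+m_-}\le C\rho_\mu$.

If $M_\mu>2$, the two signs agree and $m_-=0$. Otherwise (2.8) gives $\mathsf K(m)\ge c\ln(1+\rho_\mu)/\rho_\mu$. For $m\le0$ we have $\mathsf K(m)\asymp\ln(1+\rho(m))/\rho(m)$, and the claim follows.

By Theorem 1.1 and Lemma 3.2,

$$|\partial_tT_t(x)|\le C\Big(\frac{e^{\alpha-x}}\alpha+\frac{e^{x-\beta}}\beta\Big)\le\frac Cx.$$

The outer cells obey the same bound by their explicit form. Also, $T_t(x)$ is continuous in $t$ when a node crosses $x$. Hence $T_1-T_0=O(1/x)$, which with (3.3) proves the theorem. ∎

## 4 Proof of Theorem 1.3

Put $\varepsilon=1/x+1/(xk'^2)$. Both sides of the formula are bounded, so we may assume that $\varepsilon$ is small. Let $b=x\varkappa(1-m)/\pi$. Then $x=X(\kappa,b)$ and $1/b=O(\varepsilon/\rho)$.

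By Legendre's relation, $x-2\kappa\mathsf K'=2\mathsf Kb$. So the argument of $\operatorname{sd}$ is $2\mathsf K(\nu+\frac1\pi\arg p)$, where $\nu=b+\delta(\kappa)/\pi$. Choose the label $\mu$ with $\mu\le\nu<\mu+1$. Since $k'\operatorname{sd}(z+\mathsf K)=\operatorname{cn}z$, the main term equals $\sigma_\mu\operatorname{cn}(2\mathsf K(\nu-\mu)\,|\,m)$. This is the value at $x$ of $\tanh(U/2)$ for the profile with endpoints

$$\alpha=x-2\mathsf K(\nu-\mu),\qquad\beta=\alpha+2\mathsf K.$$

Within a bounded distance of $b$, (A.1) and the bounds of Appendix A give

$$\partial_b\,\mathsf K(M(\kappa,b))=-\frac4X\,\varkappa(M)\frac{d\mathsf K}{dm}(M)=O(\varepsilon/\rho).$$

Integrating $\partial_bX=2\mathsf K(M)$, we obtain

$$\alpha=X(\kappa,\mu)-\frac{2\mathsf K}\pi\delta(\kappa)+O(\varepsilon/\rho).$$

Next, $(2\mathsf K/\pi-1)\delta(\kappa)=O(\varepsilon/\rho)$. Indeed, if $|m|\le\frac12$, the first factor is $O(|\kappa|/x)$. Otherwise $|\kappa|\ge cx\rho$ and $\mathsf K=O(1+k'^{-2})$. Also $\gamma(\mu)=O(1/b)$. Hence $\alpha=\xi_\mu+O(\varepsilon/\rho)$, and in the same way $\beta=\xi_{\mu+1}+O(\varepsilon/\rho)$.

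As in Section 3.2, moving these two nodes to $\alpha$ and $\beta$ changes $T(x)$ by $O(\varepsilon)$. The first claim now follows from Theorem 1.2, because $\tanh(u/2)$ is a Lipschitz function of $\tanh(u/4)$.

If $|\kappa|\le\sqrt x$, then $m=O(|\kappa|/x)$, and $k'\operatorname{sd}(z\,|\,m)=\sin(\pi z/2\mathsf K)+O(|m|)$ uniformly for real $z$. By (A.4) with $a$ and $b$ interchanged,

$$\pi\nu+\arg p=x-\kappa\ln x+\phi+O(\kappa^2/x).$$

This proves the second claim. ∎

## 5 Proof of Theorem 1.4

We may assume that $x$ is large. By (A.2), $X(\kappa,\mu)=x+O(\ln x)$. Inserting (A.4) into (1.4) gives

$$\ln t_\mu(\xi_\mu)=O\big((1+\mu)^2/x\big),$$

and the same holds for $\mu+1$. Moreover,

$$\partial_x\ln t_\mu=1-\frac\mu x,\qquad \frac{t_{\mu+1}}{t_\mu}=\frac{\mu+\frac12}{4x}.$$

So $L=\xi_{\mu+1}-\xi_\mu$ satisfies $e^{-L}\asymp(1+\mu)/x$. With $z=x-\xi_\mu$, and since $ze^{-z}$ is bounded, we also get

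$$\frac1{t_\mu(x)}=e^{-z}+O\Big(\frac{(1+\mu)^2}x\Big),\qquad t_{\mu+1}(x)=e^{z-L}+O\Big(\frac{(1+\mu)^2}x\Big).$$

By (3.1), on this cell $T_{xx}-T=-\frac12(1-m_\mu)T(1-T^2)$. Since $2\mathsf K(m_\mu)=L$, we have $1-m_\mu=O(e^{-L})$. The boundary values of $T$ are $\sigma_\mu$ and $-\sigma_\mu$, so the maximum principle gives

$$T=\sigma_\mu(e^{-z}-e^{z-L})+O(e^{-L}).$$

Theorem 1.2 completes the proof. ∎

## Appendix A. On Elliptic Moduli

We have $I(0)=0$, and the substitution $\cosh\tau=1/\sin t$ gives $I'=K/2$. Hence $I=E-(1-m)K$. For real $m$, Lemma 2.4 shows that $\varkappa=\operatorname{Re}I(m\pm i0)$, and $d\varkappa/dm=\mathsf K/2$. Legendre's relation, continued analytically, has real part

$$\varkappa(m)\mathsf K(1-m)+\varkappa(1-m)\mathsf K(m)=\pi/2.$$

The following facts come from the standard expansions in [DLMF, §§19.5, 19.7, 19.12].

- $\mathsf K$ increases from $0$ to $\infty$ on $(-\infty,1)$ and decreases from $\infty$ to $0$ on $(1,\infty)$. Near $1$, $\mathsf K=-\frac12\ln|1-m|+O(1)$. Near $0$, $2\mathsf K=\pi+O(m)$. Everywhere, $\mathsf K\ge c/\rho$.
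- For $m\le0$, $\mathsf K\asymp\rho^{-1}\ln(1+\rho)$ and $d\mathsf K/dm=O(\rho^{-3}\ln(1+\rho))$. For $0\le m<1$, $d\mathsf K/dm=O(1/(1-m))$.
- $|\varkappa|\asymp|m|$ for $|m|\le2$. Also $\varkappa\sim\frac\pi2m^{1/2}$ as $m\to+\infty$, and $\varkappa\sim-\frac12|m|^{1/2}\ln|m|$ as $m\to-\infty$.

By Legendre's relation, the polar angle of $(\varkappa(m),\varkappa(1-m))$ is strictly decreasing. By the last item, it runs from $\pi$ to $-\pi/2$. So (1.3) defines a homeomorphism from $\{\max\{a,b\}>0\}$ onto $(0,\infty)\times\mathbb R$. Differentiation gives

$$dX=2\mathsf K(1-M)\,da+2\mathsf K(M)\,db,\qquad dM=\frac4X\big(\varkappa(1-M)\,da-\varkappa(M)\,db\big). \tag{A.1}$$

The singularities of these coefficients on the axes are logarithmic. Hence, for large $X$, a bounded displacement of $(a,b)$ changes $X$ and $M$ by

$$O(\ln X)\qquad\text{and}\qquad O\big(\rho(M)\ln(1+\rho(M))/X\big), \tag{A.2}$$

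respectively. In particular, it changes $\rho(M)$ by a factor $1+O(1/X)$.

The function $K(1-z)+\frac1\pi K(z)\log z$ is holomorphic at $0$ [DLMF, (19.12.1)]. By integration, so is $I(1-z)-\frac1\pi I(z)\log z$. Use $v=I(z)/\pi=z/4+O(z^2)$ as a local coordinate. Then

$$I(1-z)=v\log v-v+\varphi(v), \tag{A.3}$$

where $\varphi$ is holomorphic near $0$ and real on the real axis. The expansion $I(1-z)=1-\frac z4\big(\log\frac{16}z+1\big)+O(z^2\log z)$ gives $\varphi(v)=1-v\ln4+O(v^2)$. Taking $z=1-M$ and $v=b/X$, we obtain, for small $|b|/X$,

$$\pi a=X+b\ln\frac{|b|}{4X}-b+O\Big(\frac{b^2}X\Big). \tag{A.4}$$

The same formula holds with $a$ and $b$ interchanged.

## References

[BDIK] T. Bothner, P. Deift, A. Its, I. Krasovsky, *On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I*, Comm. Math. Phys. 337 (2015), 1397–1463.

[BGG] M. Bershtein, P. Gavrylenko, A. Grassi, *Quantum spectral problems and isomonodromic deformations*, arXiv:2105.00985.

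[Bo] T. Bothner, *Transition asymptotics for the Painlevé II transcendent*, Duke Math. J. 166 (2017), 205–324.

[DLMF] *NIST Digital Library of Mathematical Functions*.

[GMS] P. Gavrylenko, A. Marshakov, A. Stoyan, *Irregular conformal blocks, Painlevé III and the blow-up equations*, arXiv:2006.15652.

[IMY] A. R. Its, K. Miyahara, M. L. Yattselev, *The non-linear steepest descent approach to the singular asymptotics of the sinh-Gordon reduction of the Painlevé III equation*, arXiv:2410.22440.

[KO] F. Klopp, I. Oltman, *The spectrum of the discrete Mathieu operator with nonreal coupling*, arXiv:2610.27487.

[Ma] D. Masoero, *Poles of intégrale tritronquée and anharmonic oscillators. A WKB approach*, J. Phys. A 43 (2010), 095201.

[MY] K. Miyahara, M. L. Yattselev, *Transition asymptotics for the real solutions of the sinh-Gordon Painlevé III equation*, arXiv:2606.28579.

[No] V. Yu. Novokshenov, *Movable poles of the solutions of Painlevé's equation of the third kind and their relation with Mathieu functions*, Funct. Anal. Appl. 20 (1986), 113–123.

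[Ol1] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[Ol2] F. W. J. Olver, *Second-order linear differential equations with two turning points*, Philos. Trans. Roy. Soc. London A 278 (1975), 137–174.

[WK] M. I. Weinstein, J. B. Keller, *Hill's equation with a large potential*, SIAM J. Appl. Math. 45 (1985), 200–214.
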